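\documentclass[a4paper,abstracton]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[inline]{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{con}[thm]{Conjecture}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\id}{id}

\title{Graphical regular representations of infinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Cayley graph is called a graphical regular representation if its only automorphisms are the translations. Watkins conjectured that, with finitely many exceptions, every group has such a representation unless it is abelian of exponent greater than $2$ or generalised dicyclic. This is known for finitely generated groups. We prove it for all infinite groups, of arbitrary cardinality. The same method determines the Cayley index of every infinite group, and shows that an infinite group has an oriented regular representation if and only if it is not generalised dihedral.
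\end{abstract}

\section{Introduction}

Let $G$ be a group and let $S \subseteq G \setminus \{1\}$ be closed under inverses. The Cayley graph $\Cay(G,S)$ has vertex set $G$, and $x$ is adjacent to $y$ if $x^{-1}y \in S$. Every left translation $x \mapsto ux$ is an automorphism of this graph. If there are no others, then $\Cay(G,S)$ is a \emph{graphical regular representation}, or \emph{GRR}, of $G$.

Two classes of groups have no GRR. If $G$ is abelian of exponent greater than $2$, then inversion is a non-trivial automorphism of every Cayley graph of $G$, and it fixes $1$. A non-abelian group is \emph{generalised dicyclic} if it has an abelian subgroup $C$ of index $2$ and an element $y \notin C$ of order $4$ such that $y^{-1}cy = c^{-1}$ for all $c \in C$. Here the same role is played by the map which fixes $C$ pointwise and inverts all other elements. Watkins \cite{watkins71,watkins76} conjectured that there are essentially no further obstructions.

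\begin{con}
\label{con:watkins}
Apart from finitely many finite groups, every group which is neither abelian of exponent greater than $2$ nor generalised dicyclic has a GRR.
\end{con}

For finite groups, the proof was completed by Hetzel \cite{hetzel} and Godsil \cite{godsil}; there are $13$ exceptions, all of order at most $32$. For infinite groups, Watkins \cite{watkins76} treated free products, and Babai \cite{babai78} showed in 1978 that every infinite group has a regular representation by a \emph{directed} graph. More than forty years later, Leemann and de la Salle \cite{lds1,lds2} proved Conjecture~\ref{con:watkins} for finitely generated infinite groups, using locally finite graphs. To our knowledge it has remained open for groups which are not finitely generated, even for countable ones. Our main theorem settles the conjecture.

\begin{thm}
\label{thm:main}
An infinite group has a GRR if and only if it is neither abelian of exponent greater than $2$ nor generalised dicyclic.
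\end{thm}

We take our strategy from the work of Lehner, Pil\'sniak and Stawiski \cite{lps} on distinguishing colourings. They colour a graph in stages, starting from a root which can be read off from the colouring. At each stage they maintain a condition, called being \emph{healthy}, which prevents later stages from producing a second copy of the root. The set $S$ is a $2$-colouring of $G$, and we construct it in the same manner. The place of the root is taken by a family of finite sets which encodes a well-order of the pairs $\{g,g^{-1}\}$. These sets can be read off from the graph because they have infinitely many common neighbours, and our notion of health ensures that no unintended large set acquires this property.

The main difficulty is that $S$ must be closed under inverses. Each stage therefore adds a mirror image of what was intended, and the position of this image depends on expressions of the form $h^{-1}gh$ and $hgh$. Conjugates and squares are also the obstacle in \cite{lds2}, where they are controlled by random walks on a finitely generated group. We use an idempotent ultrafilter instead, which is available in every infinite group. Our proof does not depend on the finitely generated case. It covers that case too, although it does not give a locally finite graph.

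The construction also shows how close the excluded groups come to having a GRR. The \emph{Cayley index} of $G$ is the least order of a vertex stabiliser in a Cayley graph of $G$. It has been determined for finite groups \cite{morris-tymburski} and for finitely generated groups \cite{lds3}.

\begin{thm}
\label{thm:index}
The Cayley index of an infinite group $G$ is $8$ if $G \cong Q_8 \times E$ with $E$ an elementary abelian $2$-group. It is $2$ if $G$ is any other generalised dicyclic group or is abelian of exponent greater than $2$, and it is $1$ in all remaining cases.
\end{thm}

Finally, if $S \cap S^{-1} = \emptyset$, then the arcs $(x,xs)$ with $x \in G$ and $s \in S$ form an oriented graph. It is an \emph{oriented regular representation}, or \emph{ORR}, of $G$ if its only automorphisms are the left translations. Babai \cite{babai80} asked in 1980 which groups have one. Morris and Spiga \cite{morris-spiga} answered this for finite groups, and Leemann and de la Salle \cite{lds2} for finitely generated infinite groups. We answer it for all infinite groups. A group is \emph{generalised dihedral} if it has an abelian subgroup of index $2$ outside of which every element is an involution.

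\begin{thm}
\label{thm:oriented}
An infinite group has an ORR if and only if it is not generalised dihedral.
\end{thm}

\section{Preliminaries}

Throughout, $G$ is an infinite group and $\kappa = |G|$. We use the axiom of choice freely. For $X,Y \subseteq G$ we write $XY = \{xy \mid x \in X, y \in Y\}$, $X^2 = XX$ and $X^3 = XXX$. The set $X$ is \emph{symmetric} if $X = X^{-1}$, and \emph{small} if $|X| < \kappa$. The product of two small sets is small, and so is a union of fewer than $\kappa$ finite sets. We say that $y$ \emph{inverts} $x$ if $y^{-1}xy = x^{-1}$.

The \emph{colour} of an element $g \neq 1$ is the set $\{g,g^{-1}\}$. A permutation $\varphi$ of $G$ is \emph{colour preserving} if
\[
\varphi(x)^{-1}\varphi(y) \in \{x^{-1}y,\ y^{-1}x\} \qquad \text{for all } x,y \in G.
\]
These permutations form a group which contains the left translations and acts by automorphisms on every Cayley graph of $G$. Let $\Xi(G)$ be the stabiliser of $1$ in this group.

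A permutation $\varphi \in \Xi(G)$ either fixes both elements of a colour or swaps them. Call $y$ \emph{moving} if $\varphi(y) \neq y$, so that $\varphi(y) = y^{-1} \neq y$. Applying the defining condition to $x$ and $y$ gives two rules.
\begin{enumerate}[label=(M\arabic*)]
\item \label{itm:fixedmoving} If $x$ is fixed and $y$ is moving, then $x^{-1}y^{-1} = y^{-1}x$, that is, $y$ inverts $x$.
\item \label{itm:bothmoving} If $x$ and $y$ are both moving, then $x^2 = y^2$ or $xy = yx$.
\end{enumerate}
The next lemma is known, see \cite{lds1}, and \cite{bds} for finite groups. We include a short proof.

\begin{lem}
\label{lem:xi}
If $G$ is abelian, then $\Xi(G)$ consists of the identity and the inversion map. If $G$ is not abelian and $\Xi(G) \neq \{\id\}$, then $G$ is generalised dicyclic.
\end{lem}

\begin{proof}
Denote the inversion map by $\iota$. If $G$ is abelian, then $\iota \in \Xi(G)$. Moreover, by \ref{itm:fixedmoving} a non-trivial $\varphi \in \Xi(G)$ only fixes elements with $x^2 = 1$, so $\varphi = \iota$.

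Now let $G$ be non-abelian with $\Xi(G) \neq \{\id\}$. We claim that some non-trivial $\varphi \in \Xi(G)$ fixes an element $x$ with $x^2 \neq 1$. Otherwise $\Xi(G) = \{\id,\iota\}$. For every $x \in G$, the map $g \mapsto \iota(x)^{-1}\iota(xg) = xg^{-1}x^{-1}$ lies in $\Xi(G)$. It is not the identity, because inversion is not a group automorphism of $G$. Hence it is $\iota$, and $x$ is central. As $x$ was arbitrary, this is a contradiction.

Take $\varphi$ and $x$ as in the claim, let $y$ be moving, and let $C$ be the centraliser of $x$. Every moving element inverts $x$, and thus lies in the coset $Cy \neq C$. In particular all elements of $C$ are fixed. So $y$ inverts all of them, and $C$ is abelian. Since $y^2 \in C$, we see that $y$ inverts $y^2$, whence $y$ has order $4$. If there were an element $g \notin C \cup Cy$, then also $gx \notin C \cup Cy$. Then $g$, $x$ and $gx$ would all be fixed, and thus inverted by $y$. This forces $g$ to commute with $x$, contrary to $g \notin C$. Therefore $G = C \cup Cy$ is generalised dicyclic.
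\end{proof}

Our main tool is an ultrafilter on $G$. Given an ultrafilter $\mathcal U$, we say that a statement holds for \emph{almost all} $h$ if the set of those $h \in G$ for which it holds belongs to $\mathcal U$. Recall that the ultrafilters on $G$ form a compact Hausdorff space and a semigroup, with the product defined by
\[
X \in \mathcal U \mathcal V \iff \{x \in G \mid x^{-1}X \in \mathcal V\} \in \mathcal U .
\]
By the Ellis--Numakura lemma, every non-empty closed subsemigroup contains an element $\mathcal U$ with $\mathcal U\mathcal U = \mathcal U$; see \cite[Theorem 2.5 and Chapter 4]{hindman-strauss}.

\begin{lem}
\label{lem:ultrafilter}
There is an ultrafilter on $G$ with the following properties for every $g \in G$.
\begin{enumerate}[label=(U\arabic*)]
\item \label{itm:uniform} If $T$ is small, then $h \notin T$ for almost all $h$.
\item \label{itm:conjugate} If $T$ is small, then $h^{-1}gh \notin T \setminus \{g\}$ for almost all $h$.
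\item \label{itm:square} If $T$ is finite, then $hgh \notin T \setminus \{g\}$ for almost all $h$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a set \emph{negligible} if it is contained in $C_1T \cup \dots \cup C_rT$ for some small set $T$ and finitely many subgroups $C_i$ of index $\kappa$. A finite union of negligible sets is negligible. So is a left translate of a negligible set, because $xCT = (xCx^{-1})(xT)$.

We first show that $G$ is not negligible, following B.~H.~Neumann's argument on coverings by cosets \cite{neumann}. Suppose that $G = C_1T \cup \dots \cup C_rT$ with $r$ minimal. Since $C_r$ has index $\kappa$, some coset $C_rx$ is disjoint from $C_rT$, and is thus contained in $\bigcup_{i<r} C_iT$. Then $C_rT \subseteq \bigcup_{i<r} C_iTx^{-1}T$. As $T \cup Tx^{-1}T$ is small, this contradicts the minimality of $r$. It follows that a subgroup $D$ of index less than $\kappa$ is not negligible either, since $G = DT'$ for some small set $T'$.

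Let $\mathcal K$ be the set of ultrafilters which contain all subgroups of index less than $\kappa$ and no negligible set. This set is closed. It is non-empty by the previous paragraph, because the subgroups of index less than $\kappa$ are closed under finite intersections. It is also a subsemigroup. Indeed, let $\mathcal U,\mathcal V \in \mathcal K$. If $D$ has index less than $\kappa$, then $x^{-1}D = D \in \mathcal V$ for all $x \in D$, so $D \in \mathcal{UV}$. If $X$ is negligible, then $x^{-1}X \notin \mathcal V$ for all $x$, so $X \notin \mathcal{UV}$. We may therefore pick $\mathcal U \in \mathcal K$ with $\mathcal{UU} = \mathcal U$.

Small sets are negligible, which gives \ref{itm:uniform}. For \ref{itm:conjugate}, let $C$ be the centraliser of $g$. If $C$ has index less than $\kappa$, then $h^{-1}gh = g$ for almost all $h$. Otherwise $\{h \mid h^{-1}gh \in T\}$ is negligible, being a union of at most $|T|$ right cosets of $C$.

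For \ref{itm:square}, it suffices to show that if $X = \{h \mid hgh = c\}$ belongs to $\mathcal U$, then $c = g$. Since $X \in \mathcal{UU}$, there is $x \in X$ with $x^{-1}X \in \mathcal U$. For almost all $y$ we thus have $y \in X$ and $xy \in X$, and so
\[
c = x(yg)xy = xcy^{-1}xy .
\]
Hence $y^{-1}xy = c^{-1}x^{-1}c$ for almost all $y$, and \ref{itm:conjugate} shows that $c^{-1}x^{-1}c = x$. This gives $xcx = c = xgx$, that is, $c = g$.
\end{proof}

From now on we fix an ultrafilter as in Lemma~\ref{lem:ultrafilter}.

We will build the set $S$ from finite pieces. Given a sequence $(S_\alpha)_{\alpha<\kappa}$ of non-empty finite subsets of $G$, let
\[
T_\alpha = \{1\} \cup \bigcup_{\beta<\alpha} \bigl(S_\beta \cup S_\beta^{-1}\bigr).
\]
This set is small and symmetric, and $T_\alpha \subseteq T_\alpha^2 \subseteq T_\alpha^3$. Call the sequence \emph{sparse} if $S_\alpha \cap T_\alpha^3 = \emptyset$ for all $\alpha$. In this case no $S_\alpha$ contains $1$, and $S_\alpha$ is disjoint from $S_\beta \cup S_\beta^{-1}$ whenever $\alpha \neq \beta$.

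\begin{lem}
\label{lem:sparse}
Let $S$ be the union of a sparse sequence $(S_\alpha)_{\alpha<\kappa}$, and let $B$ be a non-empty finite set such that $B \subseteq vS$ for infinitely many $v \in G$. Then there are infinitely many $\alpha$ such that $B$ is contained in a left translate of $S_\alpha$.
\end{lem}

\begin{proof}
Fix $b,b' \in B$, and suppose that $v^{-1}b \in S_\beta$ and $v^{-1}b' \in S_\alpha$ with $\beta<\alpha$. Then $b^{-1}b' \in T_{\alpha+1}^2$. On the other hand $b^{-1}b' \notin T_\alpha^2$, as otherwise $v^{-1}b' = (v^{-1}b)(b^{-1}b') \in T_\alpha^3$. So $\alpha$ is determined by $b$ and $b'$, and $v$ lies in the finite set $b'S_\alpha^{-1}$.

Consequently, all but finitely many $v$ with $B \subseteq vS$ satisfy $B \subseteq vS_\alpha$ for a single $\alpha$. Each $\alpha$ accounts for only finitely many $v$, and the lemma follows.
\end{proof}

\section{Proof of the main result}

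The proof has two steps. We first encode a ternary relation on $G$ by a family of finite sets, and then construct a Cayley graph from which this family can be recovered.

A \emph{root triple} is a triple $(R_1,R_2,R_3)$ of subsets of $G$ with $|R_1| = 1$ and $|R_2|,|R_3| \in \{1,2\}$. The elements of these sets are its \emph{roots}. Let $(R_1^\xi,R_2^\xi,R_3^\xi)_{\xi<\kappa}$ be a family of root triples. Call $(x_1,x_2,x_3) \in G^{\times 3}$ \emph{marked} if there are $u \in G$ and $\xi<\kappa$ such that $x_i \in uR_i^\xi$ for $i = 1,2,3$.

A \emph{padding} of the family assigns to each $\xi$ four non-empty finite sets $P^\xi,D_1^\xi,D_2^\xi,D_3^\xi$, which are disjoint from each other and from the roots of the triple $\xi$. The \emph{tiles} of $\xi$ are the sets
\[
W_i^\xi = P^\xi \cup D_i^\xi \cup R_i^\xi \quad (i = 1,2,3), \qquad W_4^\xi = P^\xi \cup D_1^\xi \cup D_2^\xi \cup D_3^\xi .
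\]
None of these four sets contains another, and $W_i^\xi \setminus W_4^\xi = R_i^\xi$. Denote their union by $X^\xi$. The padding is \emph{scattered} if
\begin{enumerate}[label=(P\arabic*)]
\item \label{itm:sizes} $|P^\xi| \geq 23$ and $|W_1^\xi| < |W_2^\xi| < |W_3^\xi| < |W_4^\xi|$ for all $\xi$, and
\item \label{itm:overlap} $|X^\xi \cap uX^\eta| \geq 12$ implies that $\xi = \eta$ and $u = 1$.
\end{enumerate}
Note that by \ref{itm:overlap}, a set of $12$ elements is contained in left translates of at most four tiles.

\begin{lem}
\label{lem:padding}
Consider a family of $\kappa$ root triples.
\begin{enumerate}[label=(\alph*)]
\item \label{itm:symmetric} If all sets $R_i^\xi$ are symmetric, then there is a scattered padding whose tiles are symmetric.
\item \label{itm:antisymmetric} If all sets $R_i^\xi$ are singletons contained in a set $Y \subseteq G$ with $|Y| = \kappa$, then there is a scattered padding whose tiles are contained in $Y$, and in which no tile contains two distinct mutually inverse elements.
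\end{enumerate}
\end{lem}

\begin{proof}
Write $\bar p = \{p,p^{-1}\}$ in case \ref{itm:symmetric}, and $\bar p = \{p\}$ in case \ref{itm:antisymmetric}. For each $\xi<\kappa$ in turn, we choose $35$ elements $p$ one after the other. The sets $P^\xi$, $D_1^\xi$, $D_2^\xi$ and $D_3^\xi$ will be the unions of $23$, $1$, $3$ and $8$ of the corresponding sets $\bar p$, respectively.

When $p$ is about to be chosen for $\xi$, let $Z_p$ consist of $1$, the roots of all triples $\eta \leq \xi$, all elements chosen so far, and the inverses of all of these. This set is small and symmetric. We require that $p \notin Z_p^3$. In case \ref{itm:symmetric} we also require that either $p^2 = 1$, or $p^2 \neq q^{\pm2}$ for every $q$ chosen earlier for the same $\xi$. By \ref{itm:uniform}, and by \ref{itm:square} with $g = 1$, almost all $p$ will do. In case \ref{itm:antisymmetric} we take any $p \in Y \setminus Z_p^3$.

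In both cases $p,p^{-1} \notin Z_p^3$, so we obtain a padding whose tiles have the stated form. Omitting the index $\xi$, we have $|D_1| \in [1,2]$, $|D_2| \in [3,6]$ and $|D_3| \in [8,16]$. Hence the numbers $w_i = |W_i| - |P|$ satisfy
\[
w_1 \leq 3 < w_2 \leq 8 < w_3 \leq |D_3| + 2 < w_4,
\]
and \ref{itm:sizes} holds.

For \ref{itm:overlap} we may assume that $\eta \leq \xi$. First let $\eta<\xi$, and suppose that $I = X^\xi \cap uX^\eta$ has at least $6$ elements. The triple $\xi$ has at most $5$ roots, so $I$ meets $\bar p$ for some $p$ chosen for $\xi$. Take the last such $p$, and pick $x \in I \cap \bar p$ and $x' \in I \setminus \bar p$. Then $x' \in Z_p$ and $x'^{-1}x \in (X^\eta)^{-1}X^\eta \subseteq Z_p^2$. Thus $x \in Z_p^3$, a contradiction.

Now let $\eta = \xi$ and $u \neq 1$. We count the pairs $(x,y)$ of elements of $X^\xi$ with $x = uy$; in such a pair each entry determines the other. At most $5$ pairs consist of two roots. If $x$ and $y$ lie in the same set $\bar p$, then we are in case \ref{itm:symmetric} and $u = p^{\pm2} \neq 1$. This is possible for at most one $p$, and so accounts for at most $2$ pairs. In every other pair, one entry lies in $\bar p$ and the other in $Z_p$, for some $p$ chosen for $\xi$. Then $u \notin Z_p^2$, whereas $u \in Z_q^2$ for every $q$ chosen after $p$. Hence $p$ is determined by $u$, and there are at most $4$ such pairs. Altogether $|X^\xi \cap uX^\xi| \leq 11$.
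\end{proof}

Given a scattered padding, call a finite set \emph{covered} if it has at least $23$ elements and is contained in a left translate of a tile.

\begin{lem}
\label{lem:decode}
If a permutation of $G$ preserves the family of covered sets, then it preserves the set of marked triples.
\end{lem}

\begin{proof}
If $uW_i^\xi \subseteq u'W_j^\eta$, then \ref{itm:overlap} gives $\xi = \eta$ and $u = u'$, and thus $i = j$. So the maximal covered sets are exactly the left translates of the tiles. It now suffices to show that $(x_1,x_2,x_3)$ is marked if and only if there are maximal covered sets $M_1,\dots,M_4$ such that
\[
|M_1| < |M_2| < |M_3| < |M_4|, \qquad |M_1 \cap \dots \cap M_4| \geq 12, \qquad x_i \in M_i \setminus M_4 \quad (i = 1,2,3).
\]
If $x_i \in uR_i^\xi$ for $i = 1,2,3$, then the sets $M_i = uW_i^\xi$ have these properties. Conversely, by \ref{itm:overlap} the second condition implies that all $M_i$ are translates by the same $u$ of tiles of the same $\xi$. The first condition then gives $M_i = uW_i^\xi$, and the third gives $x_i \in uR_i^\xi$.
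\end{proof}

We turn to the second step. Fix a scattered padding with symmetric tiles. List the tiles as $(A_\alpha)_{\alpha<\kappa}$ in such a way that each tile occurs infinitely often, but only finitely often before any of its occurrences. If $\kappa$ is countable, then the second requirement is automatic. Otherwise we can repeat each tile $\omega$ times in a row.

Given elements $(h_\alpha)_{\alpha<\kappa}$ of $G$, define the symmetric sets
\[
S_\alpha = h_\alpha^{-1}A_\alpha \cup A_\alpha h_\alpha, \qquad S = \bigcup_{\alpha<\kappa} S_\alpha .
\]
The first half of $S_\alpha$ joins $h_\alpha$ to all of $A_\alpha$. The second half is its mirror image, which we have to keep from doing harm. Call the sequence $(h_\alpha)$ \emph{healthy} if the following conditions hold for all $\alpha$.
\begin{enumerate}[label=(H\arabic*)]
\item \label{itm:hsparse} $S_\alpha \cap T_\alpha^3 = \emptyset$.
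\item \label{itm:hconjugate} If $d \in A_\alpha^2$ and $h_\alpha^{-1}dh_\alpha \in h_\beta^{-1}A_\beta^2h_\beta$ for some $\beta<\alpha$, then $h_\alpha^{-1}dh_\alpha = d$.
\item \label{itm:hsquare} If $a \in A_\alpha$ and $h_\alpha ah_\alpha = h_\beta ah_\beta$ for some $\beta<\alpha$ with $A_\beta = A_\alpha$, then $h_\alpha ah_\alpha = a$.
\end{enumerate}

\begin{lem}
\label{lem:healthyexists}
There is a healthy sequence.
\end{lem}

\begin{proof}
Suppose that $h_\beta$ has been chosen for all $\beta<\alpha$. Since $A_\alpha$ and $T_\alpha^3$ are symmetric, \ref{itm:hsparse} says that $h_\alpha$ avoids the small set $A_\alpha T_\alpha^3$. By \ref{itm:uniform}, almost all choices of $h_\alpha$ do so. The set $\bigcup_{\beta<\alpha} h_\beta^{-1}A_\beta^2h_\beta$ is small and $A_\alpha^2$ is finite, so almost all choices satisfy \ref{itm:hconjugate} by \ref{itm:conjugate}. Only finitely many $\beta<\alpha$ have $A_\beta = A_\alpha$, so almost all choices satisfy \ref{itm:hsquare} by \ref{itm:square}. In particular some choice satisfies all three conditions.
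\end{proof}

\begin{lem}
\label{lem:healthy}
Let $S$ be defined by a healthy sequence. A finite set $B$ with $|B| \geq 23$ has infinitely many common neighbours in $\Cay(G,S)$ if and only if it is covered.
\end{lem}

\begin{proof}
A vertex $v$ is a common neighbour of $B$ if and only if $B \subseteq vS$. If $B \subseteq uA$ for a tile $A$, then $uh_\alpha$ is a common neighbour of $B$ whenever $A_\alpha = A$. These vertices are distinct, because the sets $S_\alpha$ are disjoint.

Conversely, assume that $B$ has infinitely many common neighbours. By \ref{itm:hsparse} and Lemma~\ref{lem:sparse}, there is an infinite set $I$ of ordinals such that for each $\alpha \in I$ we have $B \subseteq v_\alpha S_\alpha$ for some $v_\alpha$. For $\alpha \in I$ and $b \in B$, fix a representation
\[
b = v_\alpha h_\alpha^{-1}a \qquad \text{or} \qquad b = v_\alpha ah_\alpha
\]
with $a = a_\alpha(b) \in A_\alpha$. We call $b$ \emph{direct} at $\alpha$ in the first case and \emph{reflected} at $\alpha$ in the second. For $b,b' \in B$, with $a = a_\alpha(b)$ and $a' = a_\alpha(b')$, we have
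\begin{equation}
\label{eq:quotient}
b^{-1}b' =
\begin{cases}
a^{-1}a' & \text{if $b$ and $b'$ are direct,}\\
h_\alpha^{-1}a^{-1}a'h_\alpha & \text{if $b$ and $b'$ are reflected,}\\
a^{-1}h_\alpha a'h_\alpha & \text{if $b$ is direct and $b'$ is reflected.}
\end{cases}
\end{equation}
Say that $b$ and $b'$ \emph{fit} at $\alpha$ if $b^{-1}b' = a^{-1}a'$. This relation is symmetric. If any two elements of a subset $B' \subseteq B$ fit at $\alpha$, then $b\,a_\alpha(b)^{-1}$ is the same for all $b \in B'$, so $B'$ is contained in a left translate of $A_\alpha$. Our aim is to find $\alpha$ at which any two elements of $B$ fit.

Two direct elements always fit. Suppose that $b$ and $b'$ are both reflected at $\beta$ and at $\alpha$, where $\beta<\alpha$. Then $b^{-1}b' \in h_\beta^{-1}A_\beta^2h_\beta$, so by \eqref{eq:quotient} and \ref{itm:hconjugate} they fit at $\alpha$. Thus for each pair $b,b'$ there is at most one $\alpha \in I$ at which both are reflected but do not fit. After removing finitely many ordinals from $I$, we may assume that any two elements of the same kind fit at every $\alpha \in I$.

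Since $|B| \geq 23$, for each $\alpha \in I$ some $12$ elements of $B$ are of the same kind, and hence lie in a left translate of $A_\alpha$. The set $B$ has finitely many subsets of size $12$, and each of them lies in left translates of at most four tiles. So only finitely many tiles occur as $A_\alpha$ with $\alpha \in I$. By passing to an infinite subset of $I$, we may assume that $A_\alpha$ does not depend on $\alpha \in I$, and that for each $b \in B$ neither the kind of $b$ nor $a_\alpha(b)$ depends on $\alpha \in I$.

Take $\beta<\alpha$ in $I$, and let $b$ be direct and $b'$ reflected. By \eqref{eq:quotient},
\[
h_\alpha a'h_\alpha = ab^{-1}b' = h_\beta a'h_\beta .
\]
Now \ref{itm:hsquare} gives $h_\alpha a'h_\alpha = a'$, so $b$ and $b'$ fit at $\alpha$. Hence any two elements of $B$ fit at $\alpha$, and $B$ is covered.
\end{proof}

It remains to choose the root triples. We use them to encode a well-order, a familiar source of rigidity in arbitrary cardinalities (compare \cite{vph}).

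\begin{prop}
\label{prop:colour}
Every infinite group has a Cayley graph whose automorphisms are exactly the colour preserving permutations.
\end{prop}

\begin{proof}
Fix a well-order $\prec$ on the set of colours. There are $\kappa$ pairs of colours $E \prec F$, and for each of them we take the root triple $(\{1\},E,F)$. By Lemmas~\ref{lem:padding}\ref{itm:symmetric} and~\ref{lem:healthyexists}, this family has a scattered padding with symmetric tiles and a healthy sequence. Let $\Cay(G,S)$ be the resulting graph.

Let $\varphi$ be an automorphism of this graph with $\varphi(1) = 1$. By Lemma~\ref{lem:healthy} it preserves the family of covered sets, so by Lemma~\ref{lem:decode} it preserves the set of marked triples. For $y,z \neq 1$, the triple $(1,y,z)$ is marked if and only if the colour of $y$ precedes the colour of $z$. In particular, $y$ and $z$ have the same colour if and only if neither $(1,y,z)$ nor $(1,z,y)$ is marked. Thus $\varphi$ induces a permutation of the colours, and this permutation is an automorphism of $\prec$. A well-order has no non-trivial automorphism, so $\varphi(g) \in \{g,g^{-1}\}$ for all $g \in G$.

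If $\varphi$ is an arbitrary automorphism and $x \in G$, then $g \mapsto \varphi(x)^{-1}\varphi(xg)$ is an automorphism fixing $1$. Hence $\varphi(x)^{-1}\varphi(xg) \in \{g,g^{-1}\}$ for all $g$, which means that $\varphi$ is colour preserving. The converse inclusion holds for every Cayley graph.
\end{proof}

Our main theorem, which we repeat for convenience, follows at once.

\begingroup
\def\thethm{\ref{thm:main}}
\begin{thm}
An infinite group has a GRR if and only if it is neither abelian of exponent greater than $2$ nor generalised dicyclic.
\end{thm}
\addtocounter{thm}{-1}
\endgroup

\begin{proof}
We saw in the introduction that the two excluded classes have no GRR. For every other infinite group, $\Xi(G)$ is trivial by Lemma~\ref{lem:xi}. In the graph of Proposition~\ref{prop:colour} the stabiliser of $1$ is therefore trivial, and every automorphism is a left translation.
\end{proof}

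\begin{rmk}
The graph of Proposition~\ref{prop:colour} is connected. Indeed, any two elements of a tile have a common neighbour, and for each $g \neq 1$ there are two intersecting tiles containing $1$ and $g$ respectively. The graph has degree $\kappa$. If $G$ is not finitely generated, then this is true of every connected Cayley graph of $G$.
\end{rmk}

\section{A general bound}

The group $\Xi(G)$ is contained in the stabiliser of $1$ in every Cayley graph of $G$, and by Proposition~\ref{prop:colour} equality can be attained. So the Cayley index of an infinite group $G$ is exactly $|\Xi(G)|$. The order of this group is known (see \cite{bds,lds3}), and we compute it here to keep the proof of Theorem~\ref{thm:index} self-contained.

\begingroup
\def\thethm{\ref{thm:index}}
\begin{thm}
The Cayley index of an infinite group $G$ is $8$ if $G \cong Q_8 \times E$ with $E$ an elementary abelian $2$-group. It is $2$ if $G$ is any other generalised dicyclic group or is abelian of exponent greater than $2$, and it is $1$ in all remaining cases.
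\end{thm}
\addtocounter{thm}{-1}
\endgroup

\begin{proof}
By Lemma~\ref{lem:xi} we only need to compute $|\Xi(G)|$ for a generalised dicyclic group $G = C \cup Cy$. Let $z = y^2$. This is a central involution, and every element of $Cy$ has square $z$. The map $\delta$ which fixes $C$ pointwise and inverts the elements of $Cy$ is a group automorphism preserving every colour, so $\delta \in \Xi(G)$. Let $\varphi \in \Xi(G)$ be arbitrary.

First assume that some $c \in C$ has $c^2 \notin \{1,z\}$. Then $c$ does not invert $y$, does not commute with $y$, and satisfies $c^2 \neq y^2$. By \ref{itm:fixedmoving} and \ref{itm:bothmoving}, it is fixed by $\varphi$. No element of $C$ inverts $c$, so all of $C$ is fixed. If $w \in Cy$ is fixed and $aw$ is moving, where $a \in C$, then $aw$ inverts $w$, and this is equivalent to $a^2 = z$. Suppose that such $w$ and $a$ exist. Then $cw$ is fixed, since $c^2 \neq z$. The same argument with $cw$ in place of $w$ gives $(ac^{-1})^2 = z$, contradicting $c^2 \neq 1$. Thus the elements of $Cy$ are all fixed or all moving, and $\Xi(G) = \{\id,\delta\}$.

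Now assume that $c^2 \in \{1,z\}$ for all $c \in C$. As $G$ is not abelian, some $i \in C$ has $i^2 = z$. The subgroup $Z = \{c \in C \mid c^2 = 1\}$ is central in $G$ and has index $2$ in $C$. Writing $Z = \langle z \rangle \times E$, we obtain $G = \langle i,y \rangle \times E \cong Q_8 \times E$. Conversely, a group of this form has only two squares, so it falls under the present case. Every element outside $Z$ has square $z$. The permutation $\varphi$ fixes $Z$ pointwise. The elements of any other coset of $Z$ commute and have order $4$, so by \ref{itm:fixedmoving} they are all fixed or all moving. Therefore $\varphi(g) = gz^{\varepsilon(gZ)}$ for a function $\varepsilon \colon G/Z \to \{0,1\}$ with $\varepsilon(Z) = 0$. There are $8$ such functions. Each of them defines a colour preserving permutation, because $gz = g^{-1}$ for all $g \notin Z$.
\end{proof}

\section{Oriented graphs}

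In an oriented Cayley graph there are no mirror images. The difficulty is now the opposite one: the set $S$ must not contain an involution or a pair of mutually inverse elements. Property \ref{itm:square} takes care of this as well.

\begingroup
\def\thethm{\ref{thm:oriented}}
\begin{thm}
An infinite group has an ORR if and only if it is not generalised dihedral.
\end{thm}
\addtocounter{thm}{-1}
\endgroup

\begin{proof}
Let $Y = \{y \in G \mid y^2 \neq 1\}$. Every set $S$ with $S \cap S^{-1} = \emptyset$ is contained in $Y$. If $G$ is generalised dihedral, then $Y$ lies in a subgroup $C$ of index $2$, and there are no arcs between $C$ and its complement. Translating $C$ by a non-trivial element of $C$ while fixing all other vertices gives an automorphism which is not a translation.

From now on assume that $G$ is not generalised dihedral. Then $Y$ generates $G$. Indeed, suppose that $N = \langle Y \rangle \neq G$. All elements outside $N$ are involutions, so each of them inverts every element of $N$, and $N$ is abelian. Hence the index of $N$ is not $2$, and there are $x,x' \notin N$ with $xx' \notin N$. Since $xx'$ both centralises and inverts $N$, we get $Y = \emptyset$. But then $G$ is an elementary abelian $2$-group, and thus generalised dihedral.

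Fix $t \in Y$. By \ref{itm:square} we have $hth \neq t^{-1}$, that is, $ht \in Y$, for almost all $h$. So $|Y| = \kappa$ by \ref{itm:uniform}. Fix a well-order $\prec$ on $Y$, take the root triples $(\{t\},\{y\},\{y'\})$ for all $y \prec y'$, and choose a scattered padding as in Lemma~\ref{lem:padding}\ref{itm:antisymmetric}. List the tiles as $(A_\alpha)_{\alpha<\kappa}$, each of them infinitely often.

We recursively choose elements $h_\alpha$ such that the sets $S_\alpha = h_\alpha A_\alpha$ form a sparse sequence and satisfy $S_\alpha \cap S_\alpha^{-1} = \emptyset$. Almost all $h_\alpha$ meet the first requirement, by \ref{itm:uniform}. The second says that $h_\alpha ah_\alpha \neq a'^{-1}$ for all $a,a' \in A_\alpha$. Our choice of padding ensures that $a'^{-1} \neq a$, also when $a = a'$, so by \ref{itm:square} almost all $h_\alpha$ meet this requirement too. The union $S$ of the sets $S_\alpha$ satisfies $S \cap S^{-1} = \emptyset$.

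Let $\varphi$ be an automorphism of the resulting oriented graph with $\varphi(1) = 1$. We must show that $\varphi = \id$. A translate $uA$ of a tile has the infinitely many common in-neighbours $uh_\alpha^{-1}$ with $A_\alpha = A$. Conversely, by Lemma~\ref{lem:sparse}, every non-empty finite set with infinitely many common in-neighbours lies in a left translate of a tile. So by Lemma~\ref{lem:decode}, all automorphisms preserve the set of marked triples. The triple $(t,y,y')$ is marked if and only if $y,y' \in Y$ and $y \prec y'$. Hence an automorphism which fixes $t$ induces an automorphism of the well-order $\prec$, and fixes $Y$ pointwise.

For $u \in G$, apply this to the automorphism $x \mapsto t\varphi(ut)^{-1}\varphi(ux)$. We find that $\varphi(uy) = \varphi(ut)t^{-1}y$ for all $y \in Y$. It follows that $\varphi(xy^{-1}y') = \varphi(x)y^{-1}y'$ for all $x \in G$ and $y,y' \in Y$, and so
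\[
\varphi(xg) = \varphi(x)g \qquad \text{for all } x \in G \text{ and } g \in H := \langle YY \rangle .
\]
In particular $\varphi$ fixes $H$ pointwise, and we are done if $H = G$.

Otherwise, since $Y$ is a symmetric generating set, $H$ has index $2$ and $S \subseteq Y \subseteq tH$. On $tH$, the map $\varphi$ is left multiplication by $c = \varphi(t)t^{-1}$. As $S$ is the out-neighbourhood of $1$, we have $cS = S$. Pick $s \in S$, and choose $\alpha$ so large that $s,cs \in T_\alpha$. Then $c \in T_\alpha^2$. Let $s' \in S_\alpha$, and let $cs' \in S_\gamma$. If $\gamma<\alpha$, then $s' \in T_\alpha^3$, and if $\gamma>\alpha$, then $cs' \in T_\gamma^3$. Both are impossible in a sparse sequence. Therefore $cS_\alpha = S_\alpha$, that is, $(h_\alpha^{-1}ch_\alpha)A_\alpha = A_\alpha$. By \ref{itm:overlap} this forces $c = 1$, and $\varphi = \id$.
\end{proof}

\begin{thebibliography}{99}

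\bibitem{babai78}
L.~Babai.
\newblock Infinite digraphs with given regular automorphism groups.
\newblock {\em J. Combin. Theory Ser. B}, 25:26--46, 1978.

\bibitem{babai80}
L.~Babai.
\newblock Finite digraphs with given regular automorphism groups.
\newblock {\em Period. Math. Hungar.}, 11:257--270, 1980.

\bibitem{bds}
D.~P. Byrne, M.~J. Donner, and T.~Q. Sibley.
\newblock Groups of graphs of groups.
\newblock {\em Beitr. Algebra Geom.}, 54:323--332, 2013.

\bibitem{godsil}
C.~D. Godsil.
\newblock GRRs for nonsolvable groups.
\newblock In {\em Algebraic methods in graph theory (Szeged, 1978)}, pages 221--239. North-Holland, 1981.

\bibitem{hetzel}
D.~Hetzel.
\newblock {\em \"Uber regul\"are graphische Darstellung von aufl\"osbaren Gruppen}.
\newblock Diplomarbeit, Technische Universit\"at Berlin, 1976.

\bibitem{hindman-strauss}
N.~Hindman and D.~Strauss.
\newblock {\em Algebra in the Stone--\v{C}ech compactification}.
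\newblock De Gruyter, second edition, 2012.

\bibitem{lds1}
P.-H. Leemann and M.~de~la Salle.
\newblock Cayley graphs with few automorphisms.
\newblock {\em J. Algebraic Combin.}, 53:1117--1146, 2021.

\bibitem{lds2}
P.-H. Leemann and M.~de~la Salle.
\newblock Cayley graphs with few automorphisms: the case of infinite groups.
\newblock {\em Ann. H. Lebesgue}, 5:73--92, 2022.

\bibitem{lds3}
P.-H. Leemann and M.~de~la Salle.
\newblock Most rigid representation and Cayley index of finitely generated groups.
\newblock {\em Electron. J. Combin.}, 29(4), 2022.

\bibitem{lps}
F.~Lehner, M.~Pil\'sniak, and M.~Stawiski.
\newblock Distinguishing infinite graphs with bounded degrees.
\newblock arXiv:1810.03932, 2018.

\bibitem{morris-spiga}
J.~Morris and P.~Spiga.
\newblock Classification of finite groups that admit an oriented regular representation.
\newblock {\em Bull. Lond. Math. Soc.}, 50:811--831, 2018.

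\bibitem{morris-tymburski}
J.~Morris and J.~Tymburski.
\newblock Most rigid representations and Cayley index.
\newblock {\em Art Discrete Appl. Math.}, 1, 2018.

\bibitem{neumann}
B.~H. Neumann.
\newblock Groups covered by permutable subsets.
\newblock {\em J. London Math. Soc.}, 29:236--248, 1954.

\bibitem{vph}
P.~Vop\v{e}nka, A.~Pultr, and Z.~Hedrl\'in.
\newblock A rigid relation exists on any set.
\newblock {\em Comment. Math. Univ. Carolinae}, 6:149--155, 1965.

\bibitem{watkins71}
M.~E. Watkins.
\newblock On the action of non-abelian groups on graphs.
\newblock {\em J. Combin. Theory Ser. B}, 11:95--104, 1971.

\bibitem{watkins76}
M.~E. Watkins.
\newblock Graphical regular representations of free products of groups.
\newblock {\em J. Combin. Theory Ser. B}, 21:47--56, 1976.

\end{thebibliography}

\end{document}
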